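\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\core}{\operatorname{core}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\ind}{/\!/}
\newcommand{\remk}{\medskip\noindent{\bf Remark.\ }}

\begin{document}

\title[Imprimitivity systems and permutations with two cycles]{A short proof of the Muzychuk--Pakovich theorem on imprimitivity systems and maximal decompositions of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muzychuk and Pakovich proved that the imprimitivity systems of a transitive group containing a permutation with at most two cycles form a lower semimodular lattice, that this lattice is modular unless it has a dihedral interval, and that a Jordan--H\"older theorem holds when the two cycles have different lengths. We give a short proof of all three assertions. It rests on comparing the orders of the permutation in two actions with the same kernel, and requires no description of the blocks.
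\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a complex rational function of degree at least two. A {\it maximal decomposition} of $F$ is an expression $F=F_1\circ\dots\circ F_r$ in which every $F_i$ is a rational function of degree at least two that is not a composition of two such functions. Call two maximal decompositions {\it weakly equivalent} if one can be turned into the other by repeatedly replacing two adjacent factors with two indecomposable factors having the same composition. The first theorem of Ritt \cite{ritt} says that all maximal decompositions of a polynomial are weakly equivalent. Moreover, the monodromy groups of the factors are the same in all of them, up to order (\cite{mu}, \cite{mz}). The first Ritt theorem was extended to functions with two poles by Pakovich \cite{pak} and Zieve \cite{zi}, by means of genus computations.

These are statements about permutation groups. If $G\leq\Sym(\Omega)$ is the monodromy group of $F$ and $\omega\in\Omega$, then maximal decompositions of $F$ correspond to maximal chains in the lattice $L=L(G_\omega,G)$ of subgroups between $G_\omega$ and $G$, which is also the lattice of imprimitivity systems of $G$. When $F$ has at most two poles, $G$ contains a permutation $h$ with at most two cycles.

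In the paper \cite{mp} Muzychuk and Pakovich established the following for every finite transitive group $G$ containing such an $h$. The lattice $L$ is lower semimodular, and it is modular unless one of its intervals is isomorphic to the subgroup lattice of a dihedral group (\cite{mp}, Theorem 3.5). If $h$ has two cycles of different lengths, then $L$ is modular, and the primitive groups attached to the steps of a maximal chain do not depend on the chain, up to order (\cite{mp}, Theorem 2.14).

The proof in \cite{mp} sorts the imprimitivity systems into two types, describes the blocks of each type by residue classes, and calculates orbit lengths of powers of $h$ to decide which systems are normal. Lower semimodularity then comes from nested case distinctions and index estimates for the associated ``core-complementary'' subgroups. Kuperberg and Zieve \cite{kz} independently proved lower semimodularity, in the form of their Theorem 1.4, and the invariance of the indices of a maximal chain. They work with invariant equivalence relations and go through four cases, the last with two subcases, according to the cycle structure of $h$ on $\Omega$ and on two of its quotients.

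In this paper we prove both theorems of \cite{mp} in full (Theorems \ref{main} and \ref{JH}) without examining blocks at all. The permutation $h$ is used once: it has the same order in any two actions with the same kernel, and this forces nested members of $L$ with the same core to have relative index two (Proposition \ref{order}). From this we get one alternative for pairs of subgroups (Proposition \ref{alt}). Lower semimodularity, the criterion for modularity, and the Jordan--H\"older theorem each follow by applying that alternative twice.

The idea of using cores and the appearance of a dihedral group generated by two involutions come from \cite{mp}, and the content of Proposition \ref{order} can be read off from Propositions 2.12 and 2.13 there. Our contribution is its proof by comparison of orders, and the direct passage from it to the theorems. The induction on chains is classical (\cite{kz} traces it to Netto), and the identification of the factors in Theorem \ref{JH} is the isomorphism-theorem argument found in \cite{mz} and \cite{mp}. We include both, so that the group-theoretic proofs depend on none of these papers.

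\section{The lattice of imprimitivity systems}

\subsection{Lattices, cores, and dihedral groups}
Throughout, $\Omega$ is a finite set, $G\leq\Sym(\Omega)$ is transitive, $L=L(G_\omega,G)$, and $h\in G$ has at most two cycles on $\Omega$, fixed points being counted as cycles. We call $h$ {\it balanced} if it has two cycles of equal length. The sign $<$ denotes proper inclusion of subgroups. By $\core A$ we mean the largest normal subgroup of $G$ contained in $A$, that is, the kernel of the action of $G$ on the coset space $G/A$.

For distinct $A,B\in L$ consider the conditions
\begin{equation}\label{low}
A\cap B \text{ is maximal in } A \text{ and in } B,
\end{equation}
\begin{equation}\label{up}
A \text{ and } B \text{ are maximal in } \sg{A,B}.
\end{equation}
The lattice $L$ is {\it semimodular} if \eqref{low} always implies \eqref{up}, {\it lower semimodular} if \eqref{up} always implies \eqref{low}, and {\it modular} if it has both properties. For finite lattices the last notion agrees with the one defined by the modular law (see \cite{ai}).

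We need two textbook facts. The first is the Dedekind identity: for subgroups $X\leq A$ and $B$,
$$A\cap XB=X(A\cap B).$$
The second concerns a subgroup $M$ of index two in two distinct subgroups $A$ and $B$. Such an $M$ is normal in $J=\sg{A,B}$, and $J/M$ is generated by the involutions $a\in A/M$ and $b\in B/M$. Hence $J/M$ is the dihedral group $D_{2m}$ of order $2m$, where $m\geq2$ is the order of $ab$. Furthermore,
\begin{equation}\label{dih}
A \text{ is maximal in } J\iff m \text{ is prime}\iff B \text{ is maximal in } J.
\end{equation}
Indeed, $[J:A]=[J:B]=m$, while a subgroup $1<R<\sg{ab}$ is normal in $J/M$ and gives the intermediate subgroups $R\sg{a}$ and $R\sg{b}$.

\subsection{Subgroups with the same core}

\begin{proposition}\label{order}
Let $M<A$ be members of $L$ with $\core A\leq M$. Then $[A:M]=2$ and $h$ is balanced.
\end{proposition}

\begin{proof}
The actions of $G$ on $G/M$ and $G/A$ have the same kernel, so $h$ has the same order $d$ in both. Consider the equivariant surjections
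$$\Omega\longrightarrow G/M\longrightarrow G/A.$$
Each has fibres of constant size, equal to $e=[A:M]>1$ for the second.

If $h$ had equally many cycles on $G/M$ and $G/A$, then the preimage of each cycle on $G/A$ would be a single cycle $e$ times as long, and the order of $h$ would be multiplied by $e$. So $h$ has two cycles on $G/M$ and one on $G/A$. The latter has length $d$. The former have lengths at most $d$, with sum $ed$. Thus $e=2$ and both have length $d$. Their preimages are the two cycles of $h$ on $\Omega$, which therefore have equal length.
\end{proof}

\begin{proposition}\label{alt}
Let $A,B\in L$, $M=A\cap B$, and $J=\sg{A,B}$. Suppose that $M$ is maximal in $A$ or that $B$ is maximal in $J$. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] $A=MN$ and $J=NB$, where $N=\core A$; in particular, $J=AB$;
\item[(b)] $[A:M]=2$ and $h$ is balanced.
\end{enumerate}
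\end{proposition}

\begin{proof}
Either hypothesis gives $M<A$. If $N\leq B$, then $N\leq M$, and Proposition \ref{order} gives (b). Otherwise $M<MN\leq A$ and $B<NB\leq J$, so by maximality $MN=A$ or $NB=J$. These two equalities are equivalent, because $A\cap NB=NM$ by the Dedekind identity.
\end{proof}

\subsection{Lower semimodularity and modularity of $L(G_\omega,G)$}

\begin{proposition}\label{lower}
Let $A,B\in L$ be distinct maximal subgroups of $J=\sg{A,B}$. Then $M=A\cap B$ is maximal in $A$ and in $B$.
\end{proposition}

\begin{proof}
Clearly $M\neq A,B$. By symmetry it suffices to rule out a subgroup $X$ with $M<X<A$. For such an $X$ we have $X\cap B=M$ and $\sg{X,B}=J$. However, $A\cap XB=XM=X\neq A$, so $XB\neq J$. Thus {\it $XB$ is not a subgroup}.

Apply Proposition \ref{alt} to the pair $(X,B)$. Since (a) would give $XB=J$, we get $[X:M]=2$. Now apply it to the pair $(B,A)$. Here (a) would give $B=MN$ with $N$ normal in $G$, and $XB=XN$ would be a subgroup. So $[B:M]=2$.

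By \eqref{dih}, applied to $X$ and $B$, the index $[J:M]$ is twice a prime. This is incompatible with the chain $M<X<A<J$.
\end{proof}

\begin{proposition}\label{upper}
Let $A,B\in L$ be distinct, let $M=A\cap B$ be maximal in both, and set $J=\sg{A,B}$. If $AB=J$, then $A$ and $B$ are maximal in $J$. If $AB\neq J$, then $[A:M]=[B:M]=2$ and $h$ is balanced.
\end{proposition}

\begin{proof}
If $AB=J$, then a subgroup $Y$ with $A\leq Y\leq J$ equals $A(Y\cap B)$, and $Y\cap B$ is $M$ or $B$. So $Y$ is $A$ or $J$. As $A\neq J$, the group $A$ is maximal in $J$, and likewise so is $B$. If $AB\neq J$, then also $BA\neq J$, so Proposition \ref{alt} gives (b) for both $(A,B)$ and $(B,A)$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be a finite transitive permutation group containing an element $h$ with at most two cycles. Then $L=L(G_\omega,G)$ is lower semimodular. It fails to be modular if and only if it has members $M\trianglelefteq J$ with $J/M\cong D_{2m}$ for some composite $m$, and this can happen only if $h$ is balanced. In particular, $L$ is modular unless one of its intervals is isomorphic to the subgroup lattice of a dihedral group.
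\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{lower}. If $L$ is not modular, some pair $A,B$ therefore satisfies \eqref{low} but not \eqref{up}. By Proposition \ref{upper}, $h$ is balanced and $M=A\cap B$ has index two in $A$ and $B$. So $M$ is normal in $J=\sg{A,B}$ and $J/M\cong D_{2m}$, with $m$ composite by \eqref{dih}. The interval of $L$ from $M$ to $J$ is the subgroup lattice of $J/M$.

Conversely, given such $M$ and $J$, take two subgroups of order two that generate $J/M$. Their preimages in $J$ satisfy \eqref{low}, and by \eqref{dih} they do not satisfy \eqref{up}.
\end{proof}

\remk Proposition \ref{order} also gives Theorem 3.8 of \cite{mp}: if $E,F\in L$ generate $G$ and $EF\neq FE$, then $E\cap F$ lies in a normal subgroup of $G$ with dihedral quotient. Following an idea of Fried \cite{fr} that is also used in \cite{mp}, choose subgroups $A\geq E$ and $B\geq F$ with $AB=EF$ and $|A||B|$ as large as possible. Multiplying $A$ by $\core B$, or $B$ by $\core A$, does not change $AB$, so both cores lie in $M=A\cap B$. Since $AB$ is not a subgroup, $M\neq A,B$. Hence $[A:M]=[B:M]=2$, and $M$ is the required subgroup.

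\section{Jordan--H\"older theorem and maximal decompositions}

\subsection{Maximal chains in $L(G_\omega,G)$}
For $M\leq A$, write $A\ind M$ for the permutation group induced by $A$ on $A/M$. The {\it factors} of a maximal chain $A_0<\dots<A_r$ are the groups $A_i\ind A_{i-1}$, and its {\it indices} are their degrees $[A_i:A_{i-1}]$. As in \cite{mp}, two maximal chains with the same ends are {\it $r$-equivalent} if they are joined by a sequence of maximal chains in which each step replaces one term by another.

\begin{proposition}\label{chains}
For $J\in L$, any two maximal chains from $G_\omega$ to $J$ are $r$-equivalent.
\end{proposition}

\begin{proof}
We use induction on $|J|$, the case $J=G_\omega$ being trivial. Let the chains end in $A<J$ and $B<J$. If $A=B$, the induction hypothesis applies at once. Otherwise $A\cap B$ is maximal in $A$ and $B$ by Proposition \ref{lower}. Fix a maximal chain $\mathcal C$ from $G_\omega$ to $A\cap B$. By induction the given chains are $r$-equivalent to $\mathcal C<A<J$ and $\mathcal C<B<J$ respectively, and these differ in one term.
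\end{proof}

\begin{theorem}\label{JH}
Let $G$ be a finite transitive permutation group containing an element $h$ with at most two cycles. Then any two maximal chains from $G_\omega$ to $G$ have the same length and, up to order, the same indices. If $h$ has one cycle, or two cycles of different lengths, then $L$ is modular and the two chains have the same factors, up to order and permutation equivalence.
\end{theorem}

\begin{proof}
Modularity is contained in Theorem \ref{main}. By Proposition \ref{chains} it remains to compare maximal chains $M<A<J$ and $M<B<J$ with $A\neq B$. Here $M=A\cap B$ and $J=\sg{A,B}$.

Suppose that the pair $(A,B)$ satisfies (a) of Proposition \ref{alt}, so that $J=NB$ with $N=\core A$. As $N$ acts trivially on $J/A$, the groups $J$ and $B$ induce the same transitive group on this set. The stabilizer in $B$ of the coset $A$ is $M$. Hence $J\ind A$ is permutation equivalent to $B\ind M$. If $h$ is not balanced, then (a) holds for both $(A,B)$ and $(B,A)$, and the factors match.

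In general, if (a) holds for one of the two pairs, then $J=AB$, so $[J:A]=[B:M]$ and $[J:B]=[A:M]$. If it holds for neither, then $[A:M]=[B:M]=2$, so $[J:A]=[J:B]$. In both cases the indices match.
\end{proof}

\remk For balanced $h$ the factors need not match: in the regular action of $S_3$ the chains $1<C_3<S_3$ and $1<C_2<S_3$ have factors $C_3,C_2$ and $C_2,S_3$.

\remk Suppose that, instead of $h$, the group $G$ contains a transitive subgroup $K$ all of whose subgroups are normal in $K$. As observed in \cite{mp}, every $A\in L$ then satisfies $A=G_\omega(A\cap K)$ and $A\cap K\leq\bigcap_{k\in K}k^{-1}Ak=\core A$. So the hypothesis of Proposition \ref{order} is never met, and (a) always holds in Proposition \ref{alt}. The same proofs then show that $L$ is modular and that the factors do not depend on the chain (cf.\ \cite{mp}, Theorem 2.10).

\subsection{Decompositions of rational functions}
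Let $G$ be the monodromy group of a rational function $F$. We recall the standard dictionary provided by L\"uroth's theorem and the Galois correspondence (see \cite{ritt}, \cite{mz}). Maximal decompositions $F=F_r\circ\dots\circ F_1$, taken up to the insertion of $\mu\circ\mu^{-1}$ with $\deg\mu=1$ between adjacent factors, correspond bijectively to maximal chains $G_\omega=A_0<\dots<A_r=G$. The monodromy group of $F_i$ is $A_i\ind A_{i-1}$, and replacing the term $A_i$ amounts to replacing $F_{i+1}\circ F_i$ by another maximal decomposition of the same function into two factors. Finally, a loop around infinity gives an element of $G$ whose cycle lengths are the orders of the poles of $F$. Thus Proposition \ref{chains} and Theorem \ref{JH} yield Corollaries 2.15 and 3.6 of \cite{mp}.

\begin{corollary}
Let $F$ be a rational function whose monodromy group contains an element $h$ with at most two cycles, for instance a function with at most two poles. Then all maximal decompositions of $F$ are weakly equivalent, and their factors have the same degrees up to order. If $h$ is not balanced, for instance if $F$ has exactly two poles and their orders differ, then the monodromy groups of the factors are also the same, up to order and permutation equivalence. \qed
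\end{corollary}

\begin{thebibliography}{9}

\bibitem{ai} M. Aigner, \textit{Combinatorial theory}, Grundlehren Math. Wiss. 234, Springer-Verlag (1979).

\bibitem{fr} M. Fried, \textit{The field of definition of function fields and a problem in the reducibility of polynomials in two variables}, Illinois J. Math. 17, 128--146 (1973).

\bibitem{kz} G. Kuperberg, M. Zieve, \textit{Analogues of the Jordan--H\"older theorem for transitive $G$-sets}, arXiv:0712.4142.

\bibitem{mu} P. M\"uller, \textit{Primitive monodromy groups of polynomials}, in Recent developments in the inverse Galois problem, Contemp. Math. 186, 385--401 (1995).

\bibitem{mz} P. M\"uller, M. Zieve, \textit{On Ritt's polynomial decomposition theorems}, arXiv:0807.3578.

\bibitem{mp} M. Muzychuk, F. Pakovich, \textit{Jordan--H\"older theorem for imprimitivity systems and maximal decompositions of rational functions}, Proc. Lond. Math. Soc. 102, No. 1, 1--24 (2011). Statement numbers refer to arXiv:0712.3869.

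\bibitem{pak} F. Pakovich, \textit{Prime and composite Laurent polynomials}, arXiv:0710.3860.

\bibitem{ritt} J. F. Ritt, \textit{Prime and composite polynomials}, Trans. Amer. Math. Soc. 23, 51--66 (1922).

\bibitem{zi} M. Zieve, \textit{Decompositions of Laurent polynomials}, arXiv:0710.1902.

\end{thebibliography}

\end{document}
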